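\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\NN}{{\mathbb{N}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\bc}{{\mathbf{c}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cD}{{\mathcal{D}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\cS}{{\mathcal{S}}}
\newcommand{\cT}{{\mathcal{T}}}
\newcommand{\fm}{{\mathfrak{m}}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\GU}{\operatorname{GU}}
\newcommand{\tr}{\operatorname{tr}}

\let\al=\alpha
\let\la=\lambda
\let\eps=\varepsilon

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

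\begin{document}

\title{Runner removal for finite unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the unipotent decomposition numbers of the unitary groups
$\GU_n(q)$ at large unitary primes are unchanged when two adjacent empty runners
are inserted into the abacus. This relates primes modulo which $q$ has different
orders. Combined with a translation principle it shows that, for partitions with
a bounded number of columns, the decomposition numbers at all large unitary
primes, including the divisors of $q+1$, are the entries of finitely many
universal matrices.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite reductive group over $\FF_q$ with connected centre, and let
$\ell$ be a prime not dividing $q$. Eteve \cite{Et26} has recently shown that for
large $\ell$ the decomposition matrix of the unipotent characters is determined by
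the type of $G$ and the order of $q$ modulo $\ell$. This leaves one matrix for each
order, and one would like to know how these are related. For general linear groups
their entries are values of affine Kazhdan--Lusztig polynomials, and the order
only enters through the alcove geometry. The combinatorial form of this fact is
runner removal \cite{JM02,Fa07}. Classical groups at linear primes reduce to that
case by Gruber--Hiss \cite{GH97}. At unitary primes no such description is known.
The matrices of Dudas and Malle for unitary groups of small rank \cite{DM15}, and
their approximations for orthogonal groups of any rank \cite{DM19}, were obtained
for one cyclotomic factor of the group order at a time.
\smallskip

Here we show that for unitary groups all unitary primes are governed by the same
numbers. Write $d^e_{\la\mu}$ for the unipotent decomposition numbers of
$\GU_n(q)$ at large primes modulo which $-q$ has order $e$. The unitary primes are
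those with $e$ odd. We use the conjugates of the usual labels. If $\la$ and $\mu$
lie in the same block, and $\la^{++},\mu^{++}$ are obtained by inserting two
adjacent empty runners into their abacus displays, then
$$d^{e}_{\la\mu}=d^{e+2}_{\la^{++}\mu^{++}}$$
(see Theorem~\ref{thm:main}). There is no restriction on the rank, on the weight
of the block or on the Harish-Chandra series. In particular, the decomposition
matrices for $\ell\mid(q+1)$ reappear at every unitary prime (see
Corollary~\ref{cor:stretch}). In Theorem~\ref{thm:universal} we attach to each
partition with at most $r$ parts a list of $r$ integers and prove that
$d^e_{\la\mu}$ depends only on the two lists, and not on $e$. So for given $r$ the
decomposition numbers for any one odd $e>2r$ determine those for all odd $e$. We
do not obtain a formula for these universal numbers, and the bound on $\ell$ is
not explicit.

In the absence of a character formula, the proof compares derived categories. In
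Section~\ref{sec:tilt} we study how the tilting complexes of perverse equivalences
behave under deformation. In Section~\ref{sec:GL} we show that truncated blocks of
general linear groups with $e$ and $e+1$ runners deform to one another. The
reduction to Rouquier blocks used there follows Chuang--Miyachi \cite{CM10}, who
treated $q$-Schur algebras. In Section~\ref{sec:twist} we deduce from results of
Eteve and of Elias--Hogancamp that a block of a unitary group is a perverse tilt
of a block of a general linear group. The main point, in Section~\ref{sec:GU}, is
that the perversity functions for $e$ and $e+2$ runners add up to that of a
self-equivalence for $e+1$ runners, the full twist. The action of the full twist
on Deligne--Lusztig varieties was studied in \cite{BDR20}, and the idea that
perverse equivalences should control the decomposition matrices of unitary groups
is due to Craven, Dudas and Rouquier, see \cite{Ro22}.

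\section{Unipotent blocks and the abacus}   \label{sec:abacus}

Let $k$ be an algebraic closure of $\FF_\ell$, and set $G_n^+(q)=\GL_n(q)$ and
$G_n^-(q)=\GU_n(q)$. Throughout the paper $\ell\nmid q$ is \emph{large}: it
exceeds a bound depending only on the ranks of the groups under consideration.
Each argument involves finitely many ranks, which depend neither on $\ell$ nor
on $q$.

\subsection{Decomposition matrices}
Let $G=G_n^\pm(q)$ and let $e$ be the order of $\pm q$ modulo~$\ell$. We index the
unipotent characters $\rho_\la$ of $G$ by the conjugates of their usual labels, so
that $\rho_{(n)}$ is the Steinberg character. By \cite{DJ89,Ge91} the simple
modules $S_\mu$ in the unipotent blocks of $kG$, and their projective covers
$P_\mu$, can be indexed by the partitions of $n$ in such a way that the
decomposition numbers satisfy
\begin{equation}   \label{eq:tri}
  d_{\mu\mu}=1,\qquad d_{\la\mu}=0\ \text{ unless }\la\trianglerighteq\mu.
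\end{equation}
Thus the class of a perfect complex in these blocks is determined by the unipotent
part of its character. The blocks are labelled by $e$-cores \cite{FS82}.

\begin{thm}[Eteve \cite{Et26}]   \label{thm:generic}
 For large $\ell$ the numbers $d_{\la\mu}$ of $\GU_n(q)$ depend on $(q,\ell)$ only
 through $e$.
\end{thm}

We denote them by $d^e_{\la\mu}$. (The statement in \cite{Et26} refers to the root
of unity corresponding to $q$ modulo $\ell$, which is defined up to Galois
conjugacy.)

\subsection{Inserting runners}
Fix $r\ge1$. The abacus display of $\la$ has beads at the positions $\la_i+r-i$,
$i\ge1$, where position $j+ex$ with $0\le j<e$ lies on \emph{runner} $j$ and in
\emph{row} $x$. The partition has at most $r$ parts if and only if all negative
rows are full. In that case we disregard those rows, so that there are $r$ beads.

For a sequence $\bc=(c_0,\ldots,c_{e-1})$ of non-negative integers with sum $r$,
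let $\Lambda(\bc,w)$ be the set of partitions of $e$-weight $w$ with at most $r$
parts and with $c_j$ beads on runner $j$. It is a subset of one block, and is
upward closed there for the dominance order. The \emph{truncated block}
$$A^\pm(\bc,w;q)=\End_{kG}\Big(\bigoplus_{\la\in\Lambda(\bc,w)}P_\la\Big)^{\rm op}$$
is a symmetric algebra. Its module category is the quotient of that of the block
by the Serre subcategory generated by the $S_\la$ with more than $r$ parts.

Let $\bc^+$ be obtained by inserting a zero somewhere in $\bc$. Inserting an empty
runner at that place, with every bead staying in its row, gives a bijection
$$\Lambda(\bc,w)\longrightarrow\Lambda(\bc^+,w),\qquad\la\longmapsto\la^+,$$
which preserves the lexicographic order.

\begin{prop}   \label{prop:numGL}
 Let $\la,\mu\in\Lambda(\bc,w)$. For general linear groups the number
 $d_{\la\mu}$ for order $e$ equals the number $d_{\la^+\mu^+}$ for order $e+1$.
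\end{prop}

This is the known runner removal, see \cite{JM02,Fa07}. Indeed, $d_{\la\mu}$ is a
decomposition number of quantum $\GL_r$ at a complex root of unity of order $e$
\cite{DJ89}. By \cite{VV99} it is the value of a parabolic Kazhdan--Lusztig
polynomial depending only on the facets that contain $(\la_i+r-i)_i/e$ and
$(\mu_i+r-i)_i/e$, and these facets are not changed by the insertion.

\subsection{Categorical actions}   \label{subsec:cat}
Put $\delta=1$ for general linear groups. For unitary groups put $\delta=2$ and
assume that $e$ is odd. Let $0\le j<e-\delta$. By Chuang--Rouquier
\cite[\S7.3]{CR08} and Dudas--Varagnolo--Vasserot \cite{DVV19}, Harish-Chandra
induction from $G_n^\pm(q)$ to $G_{n+\delta}^\pm(q)$ has a direct summand $F_j$
which, with its biadjoint $E_j$, defines an $\fsl_2$-categorification on the sum
of all unipotent blocks. On unipotent characters, $F_j$ moves one bead within its
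row from runner $j$ to runner $j+\delta$ in all possible ways, and $E_j$ moves one
bead back.

Such moves preserve the number of beads in each row, so they preserve the span of
the $\rho_\la$ with more than $r$ parts. By \eqref{eq:tri} this is also the span of
the corresponding $S_\la$. Hence the categorification descends to the sum of the
truncated blocks. There $A^\pm(\bc,w;q)$ has weight $c_{j+\delta}-c_j$, up to a
sign convention.

\begin{lem}   \label{lem:split}
 Assume that $c_{j+\delta}=0$ and let $0\le i\le c_j$. For
 $\mu\in\Lambda(\bc,w)$ let $\tilde\mu$ be obtained by moving the $i$ beads of
 runner $j$ with smallest row numbers to runner $j+\delta$. Then the divided power
 $F_j^{(i)}$ sends $P_\mu$ to $P_{\tilde\mu}$, and it is an equivalence of
 truncated blocks when $i=c_j$. In particular $d_{\nu\tilde\mu}=d_{\la\mu}$
 whenever $\nu$ is obtained from $\la\in\Lambda(\bc,w)$ by moving any $i$ beads
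 from runner $j$ to runner $j+\delta$.
\end{lem}

\begin{proof}
We work in the truncated blocks. Every simple module $S$ in the target of
$F_j^{(i)}$ is killed by $E_j^{i+1}$. By \cite[Prop.~5.20]{CR08} the module
$E_j^{(i)}S$ is therefore simple or zero, and $F_j^{(i)}S_\mu$ has simple head.
Now $\Hom(F_j^{(i)}P_\mu,S)$ vanishes unless $E_j^{(i)}S\cong S_\mu$. In that case
it has dimension one and $S$ is the head of $F_j^{(i)}S_\mu$. So $F_j^{(i)}P_\mu$
is indecomposable.

Its character contains $\rho_\nu$ exactly $d_{\la\mu}$ times, for $\nu$ and $\la$
as in the statement. For fixed $\la$ the least dominant such $\nu$ is
$\tilde\la$. So by \eqref{eq:tri} the label of $F_j^{(i)}P_\mu$ is
$\widetilde{\sigma(\mu)}$ for some $\sigma(\mu)\trianglerighteq\mu$. Distinct $\mu$
give distinct characters, so $\sigma$ is injective and hence the identity. For
$i=c_j$ the complex of \cite[Thm.~6.4]{CR08}, which induces a derived equivalence,
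has the single term $F_j^{(i)}$.
\end{proof}

\section{Perverse tilts and deformations}   \label{sec:tilt}

\subsection{Perverse tilts}
Let $A$ be a split symmetric algebra over a field, with indecomposable projective
modules $P_\la$ and simple modules $S_\la$ indexed by a set $\Lambda$. Fix a
filtration $\emptyset=\Lambda_0\subset\cdots\subset\Lambda_s=\Lambda$ and a
function $\pi:\Lambda\to\ZZ$ which is constant on each
$\Lambda_i\setminus\Lambda_{i-1}$. By a \emph{$\pi$-tilt} of $A$ we mean a family
of indecomposable bounded complexes $T_\la$ of finitely generated projective
modules such that $\Hom(T_\la,T_\mu[n])=0$ in the homotopy category for all
$n\ne0$, and
\begin{itemize}
 \item[$(*)$] for $\la\in\Lambda_i\setminus\Lambda_{i-1}$ the module $P_\la$ occurs
  exactly once in $T_\la$, in degree $\pi(\la)$, and all other $P_\mu$ occurring in
  $T_\la$ have $\mu\in\Lambda_{i-1}$.
\end{itemize}
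These are the tilting complexes of the perverse equivalences of Chuang--Rouquier
\cite{CR17}.

Let $\cT_i$ be the thick subcategory generated by the $P_\mu$ with
$\mu\in\Lambda_i$. Applying the functors $\Hom(-,S_\mu[n])$ shows that $(*)$ is
equivalent to $T_\la\cong P_\la[-\pi(\la)]$ modulo $\cT_{i-1}$. Thus the $T_\la$
with $\la\in\Lambda_i$ generate $\cT_i$. It also follows that an equivalence sending
the indecomposable projective modules to a $\pi$-tilt sends every $\pi'$-tilt to a
$(\pi+\pi')$-tilt, and that its inverse has the same property with $-\pi$.

\begin{lem}   \label{lem:unique}
 There is a unique $\pi$-tilt of $A$ up to isomorphism.
\end{lem}

\begin{proof}
This is in \cite{CR17}; here is a short argument. Suppose the $T_\mu$ with
$\mu\in\Lambda_{i-1}$ are known. By \cite[Thms.~3.1 and~3.7]{IY18} the basic silting
objects of $\cT_i$ containing all of them are in bijection with those of
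$\cT_i/\cT_{i-1}$, and the remaining indecomposable summands correspond to one
another. The $P_\la$ with $\la\in\Lambda_i\setminus\Lambda_{i-1}$ form a silting
object of this quotient, and so does any common shift. Finally, over a symmetric
algebra the vanishing of positive self-extensions of a perfect complex implies
that of the negative ones.
\end{proof}

We write $C_A(\pi)$ for the matrix whose $\mu$-th column expresses the class of
$T_\mu$ in terms of the $P_\la$. It is invertible over $\ZZ$. For invertible
matrices we write $X\succeq Y$ if $X=YN$, where $N$ is unitriangular for the
filtration and has non-negative entries. This is a partial order.

\subsection{Deformations}
Let $A'$ and $A$ be symmetric $k$-algebras with the same index set $\Lambda$, and
put $K=k((t))$. We say that $A'$ \emph{deforms to} $A$ if there are a
$k[[t]]$-algebra $\cA$, free of finite rank, a central idempotent $z$ of
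$K\otimes\cA$, and Morita equivalences
$$k\otimes\cA\sim A',\qquad z(K\otimes\cA)\sim K\otimes A,$$
such that for the projective $\cA$-module $\hat P_\la$ lifting $P'_\la$ the module
$z(K\otimes\hat P_\la)$ corresponds to $K\otimes P_\la$. This relation is inherited
by the endomorphism algebras of the projective modules indexed by any subset of
$\Lambda$.

\begin{prop}   \label{prop:deform}
 If $A'$ deforms to $A$ then $C_{A'}(\pi)\succeq C_A(\pi)$. If the two matrices are
 equal, then the endomorphism algebra of the $\pi$-tilt of $A'$ deforms to that of
 the $\pi$-tilt of $A$.
\end{prop}

\begin{proof}
By Rickard \cite{Ri91} the $T'_\la$ lift to complexes $\hat T_\la$ of projective
$\cA$-modules. Their sum $\hat T$ is a tilting complex, and $\End(\hat T)$ is free
over $k[[t]]$ with reduction $\End(\bigoplus T'_\la)$. The complexes
$X_\la=z(K\otimes\hat T_\la)$ satisfy $(*)$ and their sum is tilting. So
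$X_\la\cong Y_\la\oplus Z_\la$, where $Y_\la$ is indecomposable and satisfies
$(*)$, and $Z_\la\in\cT_{i-1}$ for $\la\in\Lambda_i\setminus\Lambda_{i-1}$. The
$Y_\la$ form a $\pi$-tilt of $K\otimes A$, whence $Y_\la\cong K\otimes T_\la$ by
Lemma~\ref{lem:unique}. A tilting complex has only $|\Lambda|$ non-isomorphic
indecomposable summands, so $Z_\la$ is a sum of complexes $Y_\mu$ with
$\mu\in\Lambda_{i-1}$. This proves the inequality. In case of equality all $Z_\la$
vanish, and $\End(\hat T)$ is the required deformation.
\end{proof}

\section{Runner removal in general linear groups}   \label{sec:GL}

We need a version of Proposition~\ref{prop:numGL} for the algebras themselves.
They depend on the size of the defect groups, so we compare them by deformation.
For $q$ of order $e$ modulo $\ell$ we set $m(q)=\big((q^e-1)_\ell-1\big)/e$.

\subsection{Rouquier blocks}
Let $f$ be a monic polynomial over a commutative ring with $f(0)=0$. Let $B_1(f)$ be
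the quotient of the polynomial ring in $u$ by $uf(u)$. For $e\ge2$ let $B_e(f)$ be
the algebra with vertices $0,\ldots,e-1$, arrows $a_j:j-1\to j$ and
$b_j:j\to j-1$, a loop $u$ at $e-1$, and relations
\begin{gather*}
 a_{j+1}a_j=b_jb_{j+1}=0,\qquad a_jb_j=b_{j+1}a_{j+1},\\
 ua_{e-1}=b_{e-1}u=0,\qquad a_{e-1}b_{e-1}=f(u).
\end{gather*}
It is free, with basis the vertices, the $a_j$, $b_j$, $b_ja_j$ and
$u,\ldots,u^{\deg f}$. The element $u$ is central and $uf(u)=0$. Cutting
$B_{e+1}(f)$ by the idempotent of the vertices $1,\ldots,e$ gives $B_e(f)$.

Over $k$, the algebra $B_e(u^m)$ is the Brauer tree algebra of a line with
exceptional multiplicity $m$ at one end. For $m=m(q)$ it is the basic algebra of the
principal block of $\GL_e(q)$. The indecomposable projective modules $Q(\al)$ of
$B_e(u^m)\wr\fS_w$ are indexed by $e$-multipartitions
$\al=(\al^0,\ldots,\al^{e-1})$ of $w$. Namely, $Q(\al)$ is induced from the product
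over $j$ of the $|\al^j|$-th tensor power of the projective module at $j$, tensored
with the Specht module of $\al^j$.

The same multipartitions index the characters in the principal block of
$\GL_e(q)\wr\fS_w$ that lie above unipotent characters of the base group. Their
decomposition numbers $z_{\al\beta}$ are given, in terms of Schur functions in
alphabets $Y_0,\ldots,Y_{e-1}$ and with $Y_{-1}=0$, by
$$\prod_j s_{\al^j}[Y_{j-1}+Y_j]=\sum_\beta z_{\al\beta}\prod_j s_{\beta^j}[Y_j].$$
The next lemma allows us to keep track of labels.

\begin{lem}   \label{lem:rigid}
 Let $e\ge2$. A permutation $\sigma$ with $z_{\sigma\al,\sigma\beta}=z_{\al\beta}$
 for all $\al,\beta$ is either the identity or the conjugation of all components.
\end{lem}

\begin{proof}
Put $h(\al)=\sum j|\al^j|$. If $z_{\al\beta}\ne0$ and $\beta\ne\al$ then
$h(\beta)<h(\al)$. Those $\beta$ with $h(\beta)=h(\al)-1$, the \emph{predecessors}
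of $\al$, arise by moving a box from some $\al^j$ to $\al^{j-1}$. It follows that
$\sigma$ preserves $h$.

The elements with $h=0$ are the partitions of $w$. Two of them are predecessors of
a common element exactly when they differ by moving one box, so $\sigma$ is an
automorphism of the graph defined by this relation. For $w\ge2$ its only vertices
of valency one are $(w)$ and $(1^w)$, and after conjugating we may assume that
both are fixed. Considering distances to them, $\sigma$ preserves the lengths of
the first row and the first column. A partition of size different from two is
determined by the partitions obtained from it by deleting a box. Applying this
below the first row, every vertex other than $(w)$ is determined by its number of
rows and its neighbours with a longer first row. By induction $\sigma$ fixes all
elements with $h=0$.

By induction on $h$ it now suffices to see that $\al$ with $h(\al)>0$ is determined
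by the $z_{\al\beta}$, $\beta\ne\al$. Let $J=\{j\ge1\mid\al^j\ne\emptyset\}$. The
predecessors have $|J|$ different vectors of component sizes. First let
$|J|\ge2$. Then $\sum_{j\ge i}|\al^j|$ is the maximum of the same sum over the
predecessors, so the sizes $|\al^i|$ are known. For given $i$ choose
$j\in J\setminus\{i\}$. The $i$-th components of the predecessors obtained by moving
a box out of $\al^j$ either all equal $\al^i$, or run over all ways of adding a box
to $\al^i$. So they determine $\al^i$. Next let $J=\{j\}$. Then $\al^0$ is recovered
in the same way, and the terms with minimal $h$ add up to
$s_{\al^0}[Y_0]s_{\al^j}[Y_{j-1}]$, which determines $j$ and $\al^j$.
\end{proof}

Let $\la^\diamond$ denote the $e$-quotient of $\la$ with the components on runners
$e-2,e-4,\ldots$ conjugated.

\begin{prop}[Puig, Turner, Miyachi]   \label{prop:rock}
 Assume that $c_j\ge c_{j-1}+w$ for $1\le j<e$. Then the block of the general linear
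 group containing $\Lambda(\bc,w)$ is Morita equivalent to
 $B_e(u^{m(q)})\wr\fS_w$, with $P_\la$ corresponding to $Q(\la^\diamond)$.
\end{prop}

\begin{proof}
Twisting by the sign character of $\fS_w$ conjugates all components, so it is
enough to match the labels up to this operation.

Let $e\ge2$. By \cite{Tu02,Mi01} the block is Morita equivalent, over an
$\ell$-adic ring, to the principal block of $\GL_e(q)\wr\fS_w$. On the base group
the equivalence is given by Harish-Chandra restriction, so unipotent characters
correspond to the characters described above. By \cite[Cor.~10]{LM02} we have
$d_{\la\mu}=z_{\la^\diamond\mu^\diamond}$. As the matrix is unitriangular, the
equivalence induces the same bijection on its rows and on its columns, and
Lemma~\ref{lem:rigid} applies.

Let $e=1$ and let $D$ be the Sylow $\ell$-subgroup of the split torus. Puig's
theorem \cite[Thm.~23.12]{CE04} identifies the endomorphism algebra of the
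progenerator obtained from $kD$ by Harish-Chandra induction with
$k[D\rtimes\fS_w]$, compatibly with $D$. The standard generators act on $D$ as the
simple reflections do, so modulo the augmentation ideal of $kD$ they are scalar
multiples of them. Hence the labels given by the Iwahori--Hecke algebra agree with
those for $\fS_w$ up to conjugation.
\end{proof}

\subsection{Arbitrary blocks}

\begin{prop}   \label{prop:GL}
 Let $q$ and $q'$ have orders $e$ and $e+1$ modulo $\ell$. Index both
 $A=A^+(\bc,w;q)$ and $A'=A^+(\bc^+,w;q')$ by $\Lambda(\bc,w)$. If $m(q')\ge m(q)$
 then $A'$ deforms to $A$. If $m(q)\ge m(q')$ then $A$ deforms to $A'$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:split} the algebra $A'$ with its labelling does not depend on the
place of the inserted zero, so we may take $\bc^+=(0,\bc)$. We show that the
statement holds for Rouquier blocks, and then reduce to that case.

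First assume that $c_0\ge w$ and $c_j\ge c_{j-1}+w$ for all $j\ge1$. Then
$\Lambda(\bc,w)$ is a whole block, and $\Lambda(\bc^+,w)$ consists of the partitions
in its block whose quotient is empty on runner~$0$. By Proposition~\ref{prop:rock}
our two algebras are Morita equivalent, with their labels, to
$B_e(u^{m_1})\wr\fS_w$ and $B_e(u^{m_2})\wr\fS_w$, where $m_1\le m_2$ are $m(q)$ and
$m(q')$ in some order. Over $k[[t]]$ put
$$B=B_e\big(u^{m_1}(u-t)^{m_2-m_1}\big).$$
Its reduction is $B_e(u^{m_2})$. The quotient of $K\otimes B$ by $u^{m_1+1}$ is a
direct factor, with idempotent $z$ say. Rescaling the $a_j$ identifies it with
$K\otimes B_e(u^{m_1})$. So $B\wr\fS_w$ and $z^{\otimes w}$ give the required
deformation.

Next we claim that the statement for $\bc$ follows from that for the sequence
$\bar\bc$ in which $c_j$ and $c_{j+1}$ are interchanged. Consider the
$\fsl_2$-categorification $(E_j,F_j)$ on the truncated blocks. By
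\cite[Thm.~6.4]{CR08} the reflection of $\fsl_2$ lifts to a derived equivalence
between the algebras for $\bc$ and $\bar\bc$. This equivalence is perverse, see
\cite{CR17,HLLY23}. Its filtration orders the simple modules $S$ by the largest $i$
with $E_j^iS\ne0$, and its perversity depends only on $i$ and the weight. So $A$ is
the endomorphism algebra of a tilt of $A^+(\bar\bc,w;q)$, whose filtration,
perversity, class matrix and labelling are all determined by the action of $\fsl_2$
on the classes of simple modules. The same holds for $A'$, using
$(E_{j+1},F_{j+1})$. The map $\rho_\la\mapsto\rho_{\la^+}$ intertwines the two actions
and matches the simple modules, by Proposition~\ref{prop:numGL}. Hence the two tilts
have the same data, and the claim follows from Proposition~\ref{prop:deform}.

Finally, the statement for $\bc$ follows from that for
$\bc'=(c_{e-1}+1,c_0,\ldots,c_{e-2})$. Indeed, displaying partitions with $r+1$
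beads shows that $\Lambda(\bc,w)\subseteq\Lambda(\bc',w)$. Likewise
$\Lambda(\bc^+,w)$ is contained in the set attached to
$(c_{e-1}+1,0,c_0,\ldots,c_{e-2})$, and the two inclusions commute with
$\la\mapsto\la^+$.

The last two steps allow us to permute the entries of $\bc$ and to increase any one
of them. After finitely many steps we reach the first case.
\end{proof}

\section{Ennola duality and the half twist}   \label{sec:twist}

The unipotent blocks of $G_n^\pm(q)$ are split over $\FF_\ell$, as their Brauer
characters are rational by \eqref{eq:tri}. In this section we work over $\FF_\ell$.

\subsection{Traces of Soergel bimodules}
Let $R=\FF_\ell[[y_1-1,\ldots,y_n-1]]$, with $\fS_n$ permuting the $y_i$. Let $\cS$
be the category of Soergel bimodules over $R$, and $\cH$ the monoidal stable
$\infty$-category of bounded complexes over $\cS$. We identify its Grothendieck
ring with $\ZZ\fS_n$ by sending $B_s=R\otimes_{R^s}R$ to $1+s$. The commuting
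automorphisms
$$\psi_\gamma:y_i\mapsto y_i^\gamma\quad(\gamma\in\ZZ_\ell^\times),\qquad
  \tau:y_i\mapsto y_{n+1-i}$$
act on $\cH$. For a product $\phi$ of these, let $\cD(\phi)$ be the category of
compact objects in the categorical trace of $\phi$, that is, in the Hochschild
homology of $\cH$ with coefficients twisted by $\phi$, see \cite[\S1.1]{Et26}.

There is an exact functor $\tr:\cH\to\cD(\phi)$, and the $\tr B$ with $B\in\cS$
generate $\cD(\phi)$. They have no extensions in positive degree. In degree zero
they form the horizontal trace of $\cS$, see for example \cite{GHW22}:
\begin{equation}   \label{eq:htr}
 \Hom(\tr B,\tr B')=\int^{X\in\cS}\Hom\big(B\otimes X,\phi(X)\otimes B'\big).
\end{equation}

Let $\chi_\la$ be the irreducible character of $\fS_n$ labelled by $\la$, with
$\chi_{(n)}$ trivial, and let $w_0$ be the longest element. The following is
contained in \cite[\S1.1]{Et26} and \cite{Et24}, building on \cite{BR22}.

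\begin{thm}[Eteve]   \label{thm:trace}
 The categories $\cD(\psi_q)$ and $\cD(\psi_{-q}\tau)$ are equivalent to the
 categories of perfect complexes over the unipotent blocks of $\GL_n(q)$ and of
 $\GU_n(q)$ respectively. For $B\in\cS$ the object $\tr B$ is a projective module.
 If $[B]=\sum a_xx$, the unipotent part of its character is
 $\sum(-1)^{l(x)}a_xR_x$, where the $R_x$ are the Deligne--Lusztig characters.
\end{thm}

By the known decomposition of the $R_x$ in type $A$, there are signs $\eps_\la$
such that
\begin{equation}   \label{eq:char}
 \langle\tr B,\rho_\la\rangle=\begin{cases}
  \chi_\la([B])&\text{for }\GL_n(q),\\
  \eps_\la\,\chi_\la(w_0[B])&\text{for }\GU_n(q).\end{cases}
\end{equation}

Let $\Delta\in\cH$ be the \emph{half twist}, the tensor product of the complexes
$B_s\to R$ (in degrees $0$ and $1$) along a reduced expression of $w_0$. It is
invertible, with class $w_0$.

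\begin{lem}   \label{lem:twist}
 There is an equivalence $\cD(\phi)\to\cD(\phi\tau)$ sending $\tr X$ to
 $\tr(\Delta\otimes X)$.
\end{lem}

\begin{proof}
We have $\Delta\otimes B_s\otimes\Delta^{-1}\cong B_{w_0sw_0}$, see \cite{EH24}. So
conjugation by $\Delta$ is a monoidal self-equivalence of $\cH$ preserving $\cS$. As
$\cH$ is the stable envelope of the additive category $\cS$, it is determined by its
restriction to $\cS$. As a complex of bimodules, $\Delta$ is quasi-isomorphic to $R$
twisted by $\tau$, and all bimodules involved are free on either side. Taking
cohomology therefore identifies this restriction with $\tau$ as a monoidal functor.
Hence $\Delta\otimes-$ is an equivalence of $\cH$-bimodule categories from $\cH$
twisted on the left by $\phi$ to $\cH$ twisted on the left by $\phi\tau$. Now take
Hochschild homology.
\end{proof}

The next lemma is a variant of Eteve's theorem on local constancy in $q$
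\cite[\S1.2]{Et26}. We include a proof since $-q$ is not a prime power.

\begin{lem}   \label{lem:close}
 If the prime power $q'$ is close enough to $-q$ in $\ZZ_\ell$, there is an
 equivalence $\cD(\psi_{-q})\to\cD(\psi_{q'})$ sending $\tr B$ to $\tr B$ for all
 $B\in\cS$.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:trace} and Lemma~\ref{lem:twist} both sides are categories of
perfect complexes over symmetric algebras. So the $\tr B$ have no extensions in
negative degree either, and it suffices to identify the two horizontal traces
\eqref{eq:htr}. For this we may replace $\cS$ by the category of Bott--Samelson
bimodules. On it $\ZZ_\ell^\times$ acts by monoidal automorphisms which fix the
objects, and the action on morphisms is continuous.

This category is linear over $Z=R^{\fS_n}$, with maximal ideal $\fm$ say. For
$\phi=\psi_\gamma$ the spaces \eqref{eq:htr} are killed by the ideal $I_\gamma$
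generated by all $g-\psi_\gamma(g)$, $g\in Z$. The zero set of $I_\gamma$ in
$\operatorname{Spec}R$ is the union of the fixed loci of the $x\psi_\gamma$,
$x\in\fS_n$. For $\gamma=-q$ each of these is the closed point, because
$\ZZ_\ell^n/(\gamma x-1)\ZZ_\ell^n$ is finite. Thus $\fm^N\subseteq I_{-q}$ for
some~$N$.

The Bott--Samelson category is generated by $\End(R)=R$ and finitely many further
morphisms \cite{EK10}. So an open subgroup $U$ of $\ZZ_\ell^\times$ acts trivially
on its quotient by $\fm^{N+1}$. For $\gamma\in-qU$ we get
$I_\gamma+\fm^{N+1}=I_{-q}$, whence $\fm^N\subseteq I_\gamma$ by Nakayama's lemma.
The horizontal traces of $\psi_\gamma$ and $\psi_{-q}$ can thus be computed in the
quotient by $\fm^N$, where the two automorphisms coincide.
\end{proof}

\subsection{The perversity function}
For a partition $\la$ put
$$\pi(\la)=\sum_i(i-1)\la_i.$$
We label each two-sided cell of $\fS_n$ by the partition $\la$ such that its cell
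modules afford $\chi_\la$; thus $w_0$ lies in the cell $(n)$. For $x$ in the cell
$\la$ let $B_x$ be the indecomposable Soergel bimodule. By Elias--Hogancamp
\cite[\S1.8 and Thm.~6.16]{EH18} there is a homotopy equivalence
\begin{equation}   \label{eq:EH}
 \Delta\otimes B_x\simeq\big(X^0\to X^1\to\cdots\to X^{\pi(\la)}\big),
\end{equation}
where the last term lies in the cell $\la$ and all other terms lie in cells
$\nu\triangleright\la$. This is proved for polynomial rings in characteristic zero.
As it involves finitely many matrices over $\QQ$, it remains true modulo large
$\ell$, and then after completion.

From now on we filter $\Lambda(\bc,w)$ by adding one partition at a time, in
decreasing lexicographic order.

\begin{prop}   \label{prop:ennola}
 Let $-q$ have order $e$ modulo $\ell$, let $q'$ be a prime power close enough to
 $-q$ in $\ZZ_\ell$, and put $A=A^+(\bc,w;q')$. Let $D^+$ and $D^-$ be the
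 decomposition matrices of $\GL_n(q')$ and $\GU_n(q)$ on $\Lambda(\bc,w)$, and $E$
 the diagonal matrix with entries $(-1)^{\pi(\la)}$. Then
 \begin{enumerate}
  \item[\rm(a)] $C_A(\pi)=C_A(-\pi)=(D^+)^{-1}ED^-$;
  \item[\rm(b)] $C_A(\pi'+2\pi)=C_A(\pi')$ for every function
   $\pi':\Lambda(\bc,w)\to\ZZ$.
 \end{enumerate}
\end{prop}

\begin{proof}
Theorem~\ref{thm:trace} and Lemmas~\ref{lem:twist} and~\ref{lem:close} give an
equivalence $\Phi$ from the perfect complexes over the unipotent blocks of
$\GL_n(q')$ to those of $\GU_n(q)$, and an equivalence $\Psi$ in the other
direction, both induced by $\Delta\otimes-$. By \eqref{eq:char} the classes of the
$\tr B$ span the rational Grothendieck groups, and both functors act on them by
$\rho_\la\mapsto\eps_\la\rho_\la$.

Let $x$ run over the cell $\la$. The element $[B_x]$ acts as zero in the
representation $\chi_\nu$ unless $\nu\trianglerighteq\la$. So for either group
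$\tr B_x$ is a sum of modules $P_\nu$ with $\nu\trianglerighteq\la$, by
\eqref{eq:tri} and \eqref{eq:char}. Moreover the $[B_x]$ span the endomorphism
algebra of the representation $\chi_\la$. Hence some $\tr B_x$ contains $\rho_\la$,
and then it has $P_\la$ as a direct summand.

It follows from \eqref{eq:EH} that $\Phi(P_\la)$ is a direct summand of a complex
with terms $\tr X^i$. Thus it involves $P_\la$ only in degree $\pi(\la)$, and
otherwise only modules $P_\nu$ with $\nu\triangleright\la$. Comparing classes,
$P_\la$ occurs exactly once and $\eps_\la=(-1)^{\pi(\la)}$. The same holds for
$\Psi$. These complexes are indecomposable, so $\Phi$ and $\Psi$ restrict to the
truncated blocks, where they send the indecomposable projective modules to
$\pi$-tilts.

So $\Psi$ and $\Phi^{-1}$ send the $P_\mu$ of the unitary group to the $\pi$-tilt and
the $(-\pi)$-tilt of $A$. In both cases the class of the image is
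$\sum_\la\eps_\la D^-_{\la\mu}\rho_\la$, which proves~(a). The self-equivalence
$\Psi\Phi$ acts trivially on classes and sends the $\pi'$-tilt to the
$(\pi'+2\pi)$-tilt, which proves~(b).
\end{proof}

\section{Runner removal in unitary groups}   \label{sec:GU}

\subsection{Inserting two runners}
We can now prove the main result.

\begin{thm}   \label{thm:main}
 Let $e\ge1$ and $\la,\mu\in\Lambda(\bc,w)$. Let $\la^{++}$ and $\mu^{++}$ be
 obtained by inserting two adjacent empty runners, at the same place, into the
 displays of $\la$ and $\mu$. Then
 $$d^{e}_{\la\mu}=d^{e+2}_{\la^{++}\mu^{++}}.$$
\end{thm}

\begin{proof}
For $j=0,1,2$ let $\bc^{(j)}$ and $\la^{(j)}$ be obtained by inserting $j$ empty
runners at the given place. We identify the three sets $\Lambda(\bc^{(j)},w)$; this
respects their filtrations. The position of each bead is an affine function of $j$,
so $\la_i^{(0)}+\la_i^{(2)}=2\la_i^{(1)}$ for all $i$. The functions
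$\pi_j(\la)=\pi(\la^{(j)})$ therefore satisfy
\begin{equation}   \label{eq:mid}
  \pi_2=-\pi_0+2\pi_1.
\end{equation}

Choose a large prime $\ell\equiv1$ modulo $e(e+1)(e+2)$. By Dirichlet's theorem, for
$j=0,1,2$ and $a=1,2,3$ there is a prime $q_{j,a}$ such that $-q_{j,a}$ has order
$e+j$ modulo $\ell$ and the $\ell$-part of $(-q_{j,a})^{e+j}-1$ is $\ell^a$. Choose a
prime $q'_{j,a}\equiv-q_{j,a}$ modulo $\ell^4$ which is close enough to $-q_{j,a}$
for Proposition~\ref{prop:ennola} to apply. Write $C_{j,a}$ for the class matrices of
the tilts of $A_{j,a}=A^+(\bc^{(j)},w;q'_{j,a})$.

We have $m(q'_{j,a})=(\ell^a-1)/(e+j)$. So by Proposition~\ref{prop:GL} the algebra
$A_{j,a+1}$ deforms to $A_{j',a}$ whenever $|j-j'|=1$. By \eqref{eq:mid} and
Proposition~\ref{prop:ennola}(b) we have $C_{1,2}(\pi_2)=C_{1,2}(-\pi_0)$. Now
Proposition~\ref{prop:deform} gives
\begin{align*}
 C_{2,3}(\pi_2)&\succeq C_{1,2}(\pi_2)=C_{1,2}(-\pi_0)\succeq C_{0,1}(-\pi_0),\\
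 C_{0,3}(-\pi_0)&\succeq C_{1,2}(-\pi_0)=C_{1,2}(\pi_2)\succeq C_{2,1}(\pi_2).
\end{align*}
The outer terms are computed by Proposition~\ref{prop:ennola}(a). The matrix $D^+$
is the same in all cases by Proposition~\ref{prop:numGL}, and so is $E$ by
\eqref{eq:mid}. The matrices $D_0^-$ and $D_2^-$ of the unitary groups do not depend
on $a$, by Theorem~\ref{thm:generic}. Hence the two lines say that
$D_2^-\succeq D_0^-$ and $D_0^-\succeq D_2^-$, and so $D_0^-=D_2^-$.
\end{proof}

Starting from a single runner and adding runners on the right we obtain:

\begin{cor}   \label{cor:stretch}
 Let $\la,\mu$ be partitions of $n$ with at most $r$ parts, and put
 $\varrho=(r-1,\ldots,1,0)$. Then for every odd $e$ we have
 $$d^1_{\la\mu}=d^e_{e\la+(e-1)\varrho,\;e\mu+(e-1)\varrho}.$$
 Thus the unipotent decomposition matrix of $\GU_n(q)$ for large $\ell\mid(q+1)$ is a
 submatrix of a unipotent decomposition matrix of a unitary group at every large
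 unitary prime.
\end{cor}

\subsection{Universal decomposition matrices}
Let $e$ be odd and let $\la$ have at most $r$ parts. Go through the runners
$0,2,4,\ldots$ of its display from left to right, and on each of them list the row
numbers of the beads in decreasing order. Then do the same for the runners
$1,3,5,\ldots$. This gives an element
$$\xi(\la)\in\NN^a\times\NN^b,\qquad a+b=r,$$
where $\NN=\{0,1,2,\ldots\}$. The numbers $a$ and $b$ are constant on each
$\Lambda(\bc,w)$.

\begin{thm}   \label{thm:universal}
 For all $a,b\ge0$ there is a matrix $M^{a,b}$, with rows and columns indexed by
 $\NN^a\times\NN^b$, with the following property. For every odd $e$, and all
 $\la,\mu$ in the same block with $a$ beads on even runners and $b$ beads on odd
 runners,
 $$d^e_{\la\mu}=M^{a,b}_{\xi(\la),\xi(\mu)}.$$
 For any fixed odd $e>2(a+b)$, every non-zero entry of $M^{a,b}$ arises in this way.
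\end{thm}

\begin{proof}
Let $r=a+b$ and let $e'>2r$ be odd. To $(x_1,\ldots,x_a;y_1,\ldots,y_b)$ attach the
\emph{standard} display on $e'$ runners, with a bead in row $x_i$ of runner $2i-2$
and a bead in row $y_i$ of runner $2i-1$. Two standard displays lie in the same
block exactly when their row numbers have the same sum. In that case we define the
entry of $M^{a,b}$ to be the corresponding number $d^{e'}$, and otherwise to be zero.
By Theorem~\ref{thm:main} this does not depend on $e'$.

It remains to transform $\la$ and $\mu$ into standard displays without changing
$\xi(\la)$, $\xi(\mu)$ or the decomposition number. By Theorem~\ref{thm:main} we may
add $2r$ empty runners on the right. Suppose that runner $j$ carries more than one
bead. Move all occupied runners among $j+2,j+4,\ldots$ two places to the right,
starting with the last one. Then move the bead of runner $j$ with smallest row
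number to runner $j+2$. These steps do not change $\xi$, and by
Lemma~\ref{lem:split} they do not change the decomposition number. After fewer than
$r$ repetitions each runner carries at most one bead. Using Lemma~\ref{lem:split}
in the opposite direction, we finally move occupied runners two places to the left
into empty ones for as long as possible. The resulting displays are standard.
\end{proof}

\begin{rem}
For example, Okuyama and Waki \cite{OW02} showed that $d^1_{(3),(2,1)}=2$. So the
entry of $M^{2,0}$ in row $(4,0)$ and column $(3,1)$ is $2$, and by
Lemma~\ref{lem:split} so is the entry in row $(0,4)$. Hence for all odd $e$ and
$0\le2i<e$, the Steinberg character of $\GU_{4e+2i-1}(q)$ contains
$S_{(3e-1,\,e+2i)}$ exactly twice. The two partitions involved have different
$2$-cores, so they label characters in different ordinary Harish-Chandra series.
\end{rem}

\begin{thebibliography}{99}

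\bibitem{BR22}
{\sc R.~Bezrukavnikov and S.~Riche}, A topological approach to Soergel theory.
  arXiv:1807.07614.

\bibitem{BDR20}
{\sc C.~Bonnaf\'e, O.~Dudas and R.~Rouquier}, Translation by the full twist and
  Deligne--Lusztig varieties. \emph{J. Algebra \bf558} (2020), 129--145.

\bibitem{CE04}
{\sc M.~Cabanes and M.~Enguehard}, \emph{Representation Theory of Finite Reductive
  Groups}. Cambridge University Press, 2004.

\bibitem{CM10}
{\sc J.~Chuang and H.~Miyachi}, Runner removal Morita equivalences. In:
  \emph{Representation Theory of Algebraic Groups and Quantum Groups}, Progr.
  Math. 284, Birkh\"auser, 2010, 55--79.

\bibitem{CR08}
{\sc J.~Chuang and R.~Rouquier}, Derived equivalences for symmetric groups and
  $\fsl_2$-categorification. \emph{Ann. of Math. \bf167} (2008), 245--298.

\bibitem{CR17}
{\sc J.~Chuang and R.~Rouquier}, Perverse equivalences. Preprint, 2017.

\bibitem{DJ89}
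{\sc R.~Dipper and G.~James}, The $q$-Schur algebra. \emph{Proc. London Math. Soc.
  \bf59} (1989), 23--50.

\bibitem{DM15}
{\sc O.~Dudas and G.~Malle}, Decomposition matrices for low-rank unitary groups.
  \emph{Proc. London Math. Soc. \bf110} (2015), 1517--1557.

\bibitem{DM19}
{\sc O.~Dudas and G.~Malle}, Bounding Harish-Chandra series. \emph{Trans. Amer.
  Math. Soc. \bf371} (2019), 6511--6530.

\bibitem{DVV19}
{\sc O.~Dudas, M.~Varagnolo and E.~Vasserot}, Categorical actions on unipotent
  representations of finite unitary groups. \emph{Publ. Math. IH\'ES \bf129}
  (2019), 129--197.

\bibitem{EH18}
{\sc B.~Elias and M.~Hogancamp}, Categorical diagonalization of full twists.
  arXiv:1801.00191.

\bibitem{EH24}
{\sc B.~Elias and M.~Hogancamp}, Drinfeld centralizers and Rouquier complexes.
  arXiv:2412.20633.

\bibitem{EK10}
{\sc B.~Elias and M.~Khovanov}, Diagrammatics for Soergel categories. \emph{Int. J.
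  Math. Math. Sci.} (2010), Art. ID 978635.

\bibitem{Et24}
{\sc A.~Eteve}, Tilting representations of finite groups of Lie type.
  arXiv:2412.13326.

\bibitem{Et26}
{\sc A.~Eteve}, Generic unipotent representations of finite reductive groups.
  arXiv:2611.16014.

\bibitem{Fa07}
{\sc M.~Fayers}, Another runner removal theorem for $v$-decomposition numbers of
  Iwahori--Hecke algebras and $q$-Schur algebras. \emph{J. Algebra \bf310} (2007),
  396--404.

\bibitem{FS82}
{\sc P.~Fong and B.~Srinivasan}, The blocks of finite general linear and unitary
  groups. \emph{Invent. Math. \bf69} (1982), 109--153.

\bibitem{Ge91}
{\sc M.~Geck}, On the decomposition numbers of the finite unitary groups in
  nondefining characteristic. \emph{Math. Z. \bf207} (1991), 83--89.

\bibitem{GHW22}
{\sc E.~Gorsky, M.~Hogancamp and P.~Wedrich}, Derived traces of Soergel categories.
  \emph{Int. Math. Res. Not.} (2022), 11304--11400.

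\bibitem{GH97}
{\sc J.~Gruber and G.~Hiss}, Decomposition numbers of finite classical groups for
  linear primes. \emph{J. Reine Angew. Math. \bf485} (1997), 55--91.

\bibitem{HLLY23}
{\sc I.~Halacheva, A.~Licata, I.~Losev and O.~Yacobi}, Categorical braid group
  actions and cactus groups. \emph{Adv. Math. \bf429} (2023), 109190.

\bibitem{IY18}
{\sc O.~Iyama and D.~Yang}, Silting reduction and Calabi--Yau reduction of
  triangulated categories. \emph{Trans. Amer. Math. Soc. \bf370} (2018),
  7861--7898.

\bibitem{JM02}
{\sc G.~James and A.~Mathas}, Equating decomposition numbers for different primes.
  \emph{J. Algebra \bf258} (2002), 599--614.

\bibitem{LM02}
{\sc B.~Leclerc and H.~Miyachi}, Some closed formulas for canonical bases of Fock
  spaces. \emph{Represent. Theory \bf6} (2002), 290--312.

\bibitem{Mi01}
{\sc H.~Miyachi}, \emph{Unipotent Blocks of Finite General Linear Groups in
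  Non-defining Characteristic}. Thesis, Chiba University, 2001.

\bibitem{OW02}
{\sc T.~Okuyama and K.~Waki}, Decomposition numbers of ${\rm SU}(3,q^2)$.
  \emph{J. Algebra \bf255} (2002), 258--270.

\bibitem{Ri91}
{\sc J.~Rickard}, Lifting theorems for tilting complexes. \emph{J. Algebra \bf142}
  (1991), 383--393.

\bibitem{Ro22}
{\sc R.~Rouquier}, Modular representations of finite groups and Lie theory.
  arXiv:2202.08451.

\bibitem{Tu02}
{\sc W.~Turner}, Equivalent blocks of finite general linear groups in
  non-describing characteristic. \emph{J. Algebra \bf247} (2002), 244--267.

\bibitem{VV99}
{\sc M.~Varagnolo and E.~Vasserot}, On the decomposition matrices of the quantized
  Schur algebra. \emph{Duke Math. J. \bf100} (1999), 267--297.

\end{thebibliography}

\end{document}
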